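\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathsf E}
\newcommand{\Q}{\mathscr Q}
\newcommand{\mm}{\mathfrak m}
\newcommand{\T}{\mathbf T}
\newcommand{\U}{\mathbf U}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Inf}{Inf}

\begin{document}

\title[Four, six, or infinitely many moments]{Classical and free moment theorems:\\ four, six, or infinitely many moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a normalized sequence of homogeneous sums of degree $d$ in independent copies of $X$. How many of its moments must be checked to obtain a Central Limit Theorem? For $d\ge5$ we prove that the answer is four, six or infinity, and is decided by the first six moments of $X$, unless these lie on one of two critical hypersurfaces. For Rademacher entries the answer is infinity in every degree $d\ge2$, while among quadratic forms every even number from four on occurs. The same trichotomy holds for self-adjoint homogeneous sums in free probability. There we locate the first threshold exactly, at fourth moment $1+1/d$, show that all three values occur, and answer a universality question of Deya and Nourdin. The main step shows that for $d\ge5$ no even cumulant of order at least eight has a constant sign, even on a fixed Wiener or Wigner chaos.
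\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

The method of moments requires infinitely many limits to be checked. A \emph{Fourth Moment Theorem} reduces the list to the variance and the fourth moment. Nourdin, Peccati, Poly and Simone \cite{NPPS} proved such a theorem for homogeneous sums whose entries have third moment zero and fourth moment at least $3$, together with a free counterpart. They also showed that its validity is governed by a threshold on the fourth moment of the entries.

This paper studies the other side of the threshold. One might expect a hierarchy there, in which a sixth moment theorem takes over from the fourth, an eighth from the sixth, and so on. We show that this is what happens for classical quadratic forms, and that the hierarchy collapses in every higher degree.

\subsection{Goals}

We address three questions.
\begin{enumerate}
\item[\bf (I)] When the Fourth Moment Theorem fails, does a larger finite number of moments force a Central Limit Theorem (CLT)?
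\item[\bf (II)] How large can that number be, and which features of the entries decide it?
\item[\bf (III)] What are the answers in free probability?
\end{enumerate}
Theorems \ref{classical} and \ref{examples} concern {\bf (I)} and {\bf (II)}, and Theorem \ref{free} concerns {\bf (III)}. Section \ref{open} lists what is left undecided.

The proofs first reduce these questions to asking which cumulants have a constant sign on the class of homogeneous sums. The main construction then rules out all high cumulants. Under an exponential tilt by a large homogeneous sum $\T$, a sum $\U$ of lower degree can acquire a large mean. A product of three such sums enters a suitable cumulant linearly, and hence with either sign. Each factor needs at least two copies of $\T$, so the first even order that can be reached is $1+2+2+3=8$.

\subsection{Some history}

\begin{itemize}
\item[--] De Jong \cite{dJ} proved that the fourth moment and a negligibility condition give a CLT for homogeneous sums. On a fixed Wiener chaos that condition is not needed \cite{NP}, and Gaussian homogeneous sums are universal \cite{NPR}. See \cite{DP} for Poisson chaos.

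\item[--] Thresholds were introduced in \cite[Section 5]{NPPS}. Our Lemma \ref{top} extends the comparison argument used there from order four to all even orders.

\item[--] D\"obler and Krokowski \cite{DK} showed that the Fourth Moment Theorem fails on Rademacher chaos of every order $d\ge2$. Theorem \ref{examples} shows that no finite number of moments repairs it.

\item[--] On Wiener chaos any single even moment of order at least four suffices \cite{AMMP}, and Conjecture 2 of that paper asserts that the sixth cumulant is positive.

\item[--] For sums of a first and a third Wiener chaos the Fourth Moment Theorem fails \cite{BKS}. Our construction can be seen as reproducing such an interaction between different degrees inside a single degree. For Gamma limits on Poisson chaos, finite collections of moments are studied in \cite{MZ}.

\item[--] The free Fourth Moment Theorem is due to \cite{KNPS}. Deya and Nourdin \cite{DN} proved that semicircular sums with fully symmetric kernels are universal, and asked whether mirror symmetry is enough.
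\end{itemize}

\subsection{Plan}

Section 2 states the results, and Section 3 establishes the facts about cumulants on which they rest. Section 4 proves the trichotomies. Section 5 shows which values occur.

\section{Framework and main results}

\subsection{Homogeneous sums and thresholds}

One notation serves both settings. In the classical setting, $\E$ is the expectation and $N$ is standard Gaussian. In the free setting, random variables are self-adjoint elements of a tracial $C^*$-probability space, $\E$ is the trace, independence means free independence, $N$ is standard semicircular, and convergence in law means convergence of all moments. We write $m_n$ for moments and $\kappa_n$ for classical or free cumulants.

Throughout, $d\ge2$, and $X$ is centered, with unit variance and finite moments of all orders. Let $X_1,X_2,\dots$ be independent copies of $X$. A \emph{kernel} is a finitely supported function $f:\mathbb N^d\to\mathbb R$ that vanishes when two arguments coincide and is mirror symmetric, that is, $f(i_1,\dots,i_d)=f(i_d,\dots,i_1)$. Set
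\[
Q_X(f)=\sum_{i_1,\dots,i_d}f(i_1,\dots,i_d)X_{i_1}\cdots X_{i_d},
\]
and let $\Q_d(X)$ be the class of all such sums. It is stable under real multiples and, in law, under independent sums. In the classical setting it is the class considered in \cite{NPPS}, up to normalization. In the free setting it is the class of \cite{DN}, which contains the fully symmetric sums of \cite{NPPS}.

As in \cite{NPPS}, we call $X$ \emph{universal} if, for sums of unit variance, $Q_X(f_j)\to N$ in law implies $Q_N(f_j)\to N$ in law.

\begin{defn}
Let $\mm_d(X)$ be the least integer $m$ with the following property: every sequence $F_j\in\Q_d(X)$ of unit variance such that $\E[F_j^k]\to\E[N^k]$ for all $k\le m$ converges in law to $N$. If there is no such integer, set $\mm_d(X)=\infty$.
\end{defn}

\begin{defn}
Let $n\ge4$ be even. We say that $X$ is \emph{positive at order $n$} if $\kappa_n(F)\ge0$ for every $F\in\Q_d(X)$. The \emph{threshold of order $n$} is
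\[
\tau_n(X)=\inf\big\{m_n(X'):\ m_k(X')=m_k(X)\text{ for }k<n,\ X'\text{ positive at order }n\big\},
\]
with $\inf\emptyset=\infty$.
\end{defn}

The number $\tau_n(X)$ depends only on $d$ and on $m_3(X),\dots,m_{n-1}(X)$. If $m_n(X)<\tau_n(X)$, then $X$ is not positive at order $n$.

\subsection{Main results in the commutative case}

\begin{thm}\label{classical}
Let $d\ge5$, and assume that $m_4(X)\ne\tau_4(X)$ and $m_6(X)\ne\tau_6(X)$.
\begin{enumerate}
\item[(i)] If $m_4(X)>\tau_4(X)$, then $\mm_d(X)=4$.
\item[(ii)] If $m_4(X)<\tau_4(X)$ and $m_6(X)>\tau_6(X)$, then $\mm_d(X)=6$.
\item[(iii)] If $m_4(X)<\tau_4(X)$ and $m_6(X)<\tau_6(X)$, then $\mm_d(X)=\infty$. More precisely, for every $m$ there is a non-Gaussian $F\in\Q_d(X)$ whose first $m$ moments are those of $N$.
\end{enumerate}
In cases {\rm (i)} and {\rm (ii)}, $X$ is universal.

If $d\in\{3,4\}$ and $m_n(X)\neq\tau_n(X)$ for $n=4,6,8$, then $\mm_d(X)$ is the least $n\in\{4,6,8\}$ with $m_n(X)>\tau_n(X)$, and is infinite if there is none.
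\end{thm}

By a \emph{symmetric sign} we mean a variable equal to $\pm1$ with probability $1/2$ each.

\begin{thm}\label{examples}
\begin{enumerate}
\item[(i)] If $X$ is a symmetric sign, then $\mm_d(X)=\infty$ for every $d\ge2$.
\item[(ii)] There is an absolute constant $c>0$ such that $\mm_d(X)=\infty$ whenever $d\ge5$ and $m_6(X)\le1+c/d$.
\item[(iii)] For every even $n\ge4$ there is a symmetric bounded $X$ with $\mm_2(X)=n$.
\end{enumerate}
\end{thm}

\subsection{Main results in the non-commutative case}

\begin{thm}\label{free}
In the free setting the following hold.
\begin{enumerate}
\item[(i)] If $m_4(X)>1+1/d$, then $\mm_d(X)=4$ and $X$ is universal. If $m_4(X)<1+1/d$, then $\mm_d(X)\ge6$.
\item[(ii)] Let $d\ge5$ and $m_4(X)<1+1/d$. If $m_6(X)>\tau_6(X)$, then $\mm_d(X)=6$ and $X$ is universal. If $m_6(X)<\tau_6(X)$, then $\mm_d(X)=\infty$.
\item[(iii)] For every $d\ge5$, each of the values $4$, $6$ and $\infty$ is attained.
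\item[(iv)] If sums $Q_N(f_j)$ of unit variance converge in law to $N$, then so do the sums $Q_X(f_j)$, for every $X$.
\end{enumerate}
\end{thm}

Part (iv) answers the question of \cite{DN}. Both trichotomies come from the next statement.

\begin{thm}\label{nosign}
Let $n$ be even. Assume that $d\ge5$ and $n\ge8$, or that $d\ge3$ and $n\ge10$. In both settings, no $X$ is positive at order $n$. In particular, the Wiener and Wigner chaoses of order $d$ contain elements with negative $n$th cumulant.
\end{thm}

\section{Combinatorial formulae for cumulants}

\subsection{Preliminaries}

We use the formula for cumulants of products, due to Leonov and Shiryaev in the classical setting and to Krawczyk and Speicher in the free one; see \cite[Proposition 3.2.1]{PT} and \cite[Theorem 11.12]{NS}. If each of $A_1,\dots,A_n$ is a product of factors, then
\begin{equation}\label{product}
\kappa(A_1,\dots,A_n)=\sum_\sigma\prod_{b\in\sigma}\kappa(\text{factors in }b).
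\end{equation}
Here $\sigma$ runs over the \emph{connected} partitions of the list of all factors, meaning that the factors of no proper nonempty set of arguments form a union of blocks. In the free setting $\sigma$ is also required to be non-crossing. Mixed cumulants of independent variables vanish.

Split $\{1,\dots,nd\}$ into consecutive intervals $I_1,\dots,I_n$ of length $d$. A \emph{diagram} is a connected partition of this set, non-crossing in the free setting, with no singleton and with no block meeting an interval twice. Formula \eqref{product} gives
\begin{equation}\label{diagram}
\kappa_n(Q_X(f))=\sum_{\sigma\text{ diagram}}D_\sigma(f)\prod_{b\in\sigma}\kappa_{|b|}(X),
\end{equation}
where $D_\sigma(f)$ is the sum of $f^{\otimes n}$ over the strings of indices that are constant on the blocks of $\sigma$.

Let $P_k$ be the monic orthogonal polynomials of $N$ (Hermite or Chebyshev). The cumulant $\kappa(P_{k_1}(N),\dots,P_{k_r}(N))$ counts connected pairings of groups of sizes $k_1,\dots,k_r$ with no pair inside a group, again non-crossing in the free setting. It is therefore nonnegative. It is positive as soon as some connected loopless multigraph with degrees $k_1,\dots,k_r$ can be drawn inside a disc without crossings, with its vertices in this order on the boundary. For instance, a cycle whose edges have multiplicities $1$ and $d-1$ alternately shows that
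\begin{equation}\label{positive}
\kappa_n(P_d(N))>0\qquad\text{for all even }n\ge4.
\end{equation}

For matrices, $\|\cdot\|_p$ is the Schatten norm. If $p\ge2$ and the $\Pi_k$ are mutually orthogonal projections, the pinching inequality applied to $B^\top B$ gives
\begin{equation}\label{pinch}
\sum_k\|B\Pi_k\|_p^p\le\|B\|_p^p.
\end{equation}

Let $N_1,N_2,\dots$ be independent copies of $N$, independent of the $X_i$. A \emph{monomial} is a product of factors $X_i$, of degree $1$, and $P_k(N_i)$, of degree $k\ge1$, in which no $X_i$ and no $N_i$ is used twice. Let $\mathscr A_d$ be the real span of the elements $W+W^*$, where $W$ is a monomial of total degree $d$.

\begin{lem}\label{transfer}
For every $G\in\mathscr A_d$ there is a sequence in $\Q_d(X)$ whose moments converge to those of $G$.
\end{lem}

\begin{proof}
Assign fresh copies $X_{i,1},\dots,X_{i,L}$ of $X$ to each $N_i$. Replace $P_k(N_i)$ by
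\[
L^{-k/2}\sum_{u_1,\dots,u_k\text{ distinct}}X_{i,u_1}\cdots X_{i,u_k}.
\]
This turns $G$ into an element of $\Q_d(X)$.

Fix $i$, and sort the terms of a mixed moment of these sums by their pattern of equal indices. A pattern with a singleton contributes $0$. Any other pattern with a block of size at least three contributes $O(L^{-1/2})$. A pairing contributes $1+o(1)$, except that crossing pairings contribute $0$ in the free setting. The limit is thus the corresponding mixed moment of the $P_k(N_i)$. Independence across $i$ completes the proof.
\end{proof}

\subsection{Negative cumulants of high order}

Fix an even $n$. A \emph{source of type $(a,e)$} is a pair
\[
T=\sum_{l=1}^n l\,P_d(N_l),\qquad U=\sum_{l=1}^n b_lP_e(N_l)
\]
with the following property. For $0\le j\le n$, the joint cumulant of $U$ and $j$ copies of $T$ equals $1$ if $j=a$, and $0$ otherwise. The position of $U$ in this cumulant is irrelevant, by symmetry or traciality.

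\begin{lem}\label{source}
A source of type $(a,e)$ exists whenever $2\le a\le n$, $1\le e<d$, and $ad+e$ is even.
\end{lem}

\begin{proof}
Let $c_j$ be the joint cumulant of $P_e(N)$ and $j$ copies of $P_d(N)$. Then $c_0=0$, and we claim that $c_a>0$.

If $a$ is even, so is $e$. A cycle with multiplicities $e/2,\,d-e/2,\,e/2,\dots,e/2$ then has degrees $(e,d,\dots,d)$. If $a$ is odd, then $d-e$ is even. Join the first vertex to the second by $e$ edges, and apply the even case to the remaining degrees $(d-e,d,\dots,d)$. This proves the claim.

The joint cumulant of $U$ and $j$ copies of $T$ is $c_j\sum_l b_l\,l^j$. The Vandermonde system $\sum_l b_l\,l^j=\mathbf 1_{\{j=a\}}/c_a$, $1\le j\le n$, has a solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nosign}]
By Lemma \ref{transfer}, it is enough to find $G\in\mathscr A_d$ with $\kappa_n(G)<0$.

\underline{Step 1: amplification.} Let $M$ be a large integer. Given a source of type $(a,e)$, take $M^5$ independent copies $(T_l,U_l)$ of it and set
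\[
\T=\sum_l T_l,\qquad \U=M^{-3}\sum_l U_l.
\]
A joint cumulant of $p$ copies of $\U$ and at most $n$ copies of $\T$ is $O(M^{5-3p})$. In particular it is $O(M^{-1})$ when $p\ge2$. When $p=1$, it equals $M^2$ if there are exactly $a$ copies of $\T$, and vanishes otherwise. We call a block made of one $\U$ and $a$ copies of $\T$ a \emph{leaf}.

\underline{Step 2: the case $d\ge5$, $n\ge8$.} Put $a=\lfloor(n-1)/3\rfloor$ and $a'=n-1-2a$. Then
\[
2\le a\le a',\qquad 4a+2\ge\tfrac43(n-3)+2>n.
\]
Choose $e\in\{1,2\}$ with the parity of $ad$. The number $a'd+(d-2e)$ has the parity of $nd$, so it is even, and $d-2e\ge1$. Lemma \ref{source} therefore provides three independent amplified sources $(\T_i,\U_i)$, of types $(a,e)$, $(a,e)$ and $(a',d-2e)$. Define
\[
H=\U_1\U_2\U_3+\U_3\U_2\U_1,\qquad G=\T_1+\T_2+\T_3-H\in\mathscr A_d.
\]

Expand $\kappa_n(G)$ by multilinearity and \eqref{product}. The number of terms does not depend on $M$. The terms in which no argument is $H$ add up to $O(M^5)$.

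Consider a nonzero term in which $k\ge1$ arguments come from $H$. Each block involves a single source. By connectedness, each block contains some $\U_i$. Hence a block is either a leaf, worth $M^2$, or is worth $O(M^{-1})$. Four leaves would require $k\ge2$ and at least $4a$ further arguments, which is impossible because $4a+2>n$. So the term is $O(M^5)$ unless it has exactly three leaves and no other block. In that case $k=1$ and the term equals $-M^6$.

Such a term exists. Take as arguments $\U_1\U_2\U_3$, followed by $a'$ copies of $\T_3$, $a$ copies of $\T_2$ and $a$ copies of $\T_1$. The three leaves are nested, so they do not cross. It follows that $\kappa_n(G)=-CM^6+O(M^5)$ with $C>0$.

\underline{Step 3: the case $d\in\{3,4\}$, $n\ge10$.} Write $n=3(a+1)+b$ with $b\in\{0,1,2\}$, so that $a\ge2$. Choose $e\in\{1,2\}$ with the parity of $ad$, and take one amplified source $(\T,\U)$ of type $(a,e)$. Let $Z$ be a further independent copy of $N$, and put
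\[
V=P_{d-e}(Z),\qquad H=\U V+V\U,\qquad G=\T+P_d(Z)-H.
\]

Expand as before. The terms without $H$ add up to $O(M^5)$. In the other terms, a block either contains a copy of $\U$ or consists of polynomials in $Z$. Blocks of the second kind have nonnegative cumulants that do not depend on $M$. A leaf involves $a+1$ arguments, and distinct leaves involve distinct arguments. Since $4(a+1)>n$, there are at most three leaves. Thus a term is $O(M^5)$ unless it has three leaves and no other copy of $\U$. Such a term contains $H$ exactly three times, so it is a nonpositive multiple of $M^6$.

To obtain a nonzero term, repeat three times the string made of $a$ copies of $\T$ followed by $\U V$, and append $b$ copies of $P_d(Z)$. Take the three leaves and one block containing all the polynomials in $Z$. Because $n$ is even, the degrees in this last block are
\[
(2,2,2),\quad(2,2,2,d,d),\quad(2,2,2,4)\quad\text{or}\quad(1,1,1,3).
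\]
They are realized without crossings by, respectively, a triangle, a pentagon with one edge of multiplicity $d-1$, a triangle with a pendant double edge, and a star. Again $\kappa_n(G)=-CM^6+O(M^5)$ with $C>0$.
\end{proof}

\subsection{Dependence on the highest moment}

In the classical setting, write $F=Q_X(f)=\sum_{|A|=d}c_AX_A$, where $X_A=\prod_{i\in A}X_i$, and put
\[
\Inf_i=\sum_{A\ni i}c_A^2,\qquad S_p(f)=\sum_i\Inf_i^{p/2}.
\]

In the free setting, let $M_r$ be $f$ viewed as a matrix with rows indexed by $(i_1,\dots,i_r)$ and columns by the remaining indices. Let $M_{h,k}$ be the matrix with rows $(i_1,\dots,i_{h-1})$ and columns $(i_{h+1},\dots,i_d)$ obtained by fixing $i_h=k$. Put
\[
R_p(f)=\sum_{r=1}^{d-1}\|M_r\|_p^p,\qquad S_p(f)=\sum_{h=1}^d\sum_k\|M_{h,k}\|_p^p.
\]
In both settings, $S_2(f)=d$ when $Q_X(f)$ has unit variance.

\begin{lem}\label{top}
Let $n\ge4$ be even. Suppose that $X$ and $X'$ have the same first $n-1$ moments and that $\delta=m_n(X)-m_n(X')\ge0$. Then
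\[
\kappa_n(Q_X(f))\ge\kappa_n(Q_{X'}(f))+\delta S_n(f).
\]
\end{lem}

\begin{proof}
In the classical setting the two sums have the same first $n-1$ moments, so we compare their $n$th moments. In a product $X_{A_1}\cdots X_{A_n}$, the variable $X_i$ has exponent $n$ exactly when $i\in\bigcap_kA_k$. Substituting $m_n(X)=m_n(X')+\delta$ for these variables and expanding gives
\[
\E[Q_X(f)^n]=\sum_B\delta^{|B|}\,\E\Big[\Big(\sum_{A\supseteq B}c_AX'_{A\setminus B}\Big)^n\Big].
\]
All terms are nonnegative. The term $B=\emptyset$ is $\E[Q_{X'}(f)^n]$. By Jensen's inequality, the term $B=\{i\}$ is at least $\delta\Inf_i^{n/2}$.

In the free setting, $\kappa_n(X)=\kappa_n(X')+\delta$ and the lower cumulants agree. Suppose a diagram has a block of size $n$. All its other blocks are then nested pairs between neighbouring intervals, and the position of the large block alternates between $h$ and $d+1-h$ for some $h$. By mirror symmetry, $D_\sigma(f)=\sum_k\|M_{h,k}\|_n^n$. So \eqref{diagram} gives the claim, with equality.
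\end{proof}

\subsection{Two estimates in the non-commutative case}

The identity in (a) below is \cite[Proposition 3.2]{NPPS}, without the assumption of full symmetry. The proof of (b) adapts the contraction argument of \cite{KNPS}.

\begin{prop}\label{freeest}
In the free setting, let $F=Q_X(f)$.
\begin{enumerate}
\item[(a)] $\kappa_4(F)=R_4(f)+(m_4(X)-2)S_4(f)$, and $R_4(f)\ge(1-1/d)S_4(f)$.
\item[(b)] If $F$ has unit variance and $n\ge3$, then $|\kappa_n(F)|\le C\,R_4(f)^{1/2}$, where $C$ depends only on $n$, $d$ and the law of $X$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Consider a block that meets $I_1$ and $I_3$ but not all four intervals. It has more points in $I_1\cup I_3$ than in $I_2\cup I_4$. The only blocks with the opposite imbalance meet both $I_2$ and $I_4$, and would cross it. The two unions have the same size, so no such block exists. The same argument applies with the two unions exchanged.

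Hence every block is a pair between cyclic neighbours or has size four. The diagrams made of pairs contribute $R_4$. As in Lemma \ref{top}, the others contribute $\kappa_4(X)S_4$.

Next put $s_h=\sum_k\|M_{h,k}\|_4^4$. The matrices $M_{r,k}$ are row blocks of $M_r$, and the $M_{r+1,k}$ are column blocks. So \eqref{pinch} gives $\|M_r\|_4^4\ge\max(s_r,s_{r+1})$. Let $h_0$ minimize $s_h$. Using $s_r$ for $r<h_0$ and $s_{r+1}$ for $r\ge h_0$, we get
\[
R_4\ge S_4-s_{h_0}\ge(1-1/d)S_4.
\]

(b) A non-crossing partition has a block of consecutive integers. In a diagram, this block is a pair joining some $I_j$ to $I_{j+1}$. The blocks contained in $I_j\cup I_{j+1}$ are $r$ nested pairs at the facing ends of these intervals, and $1\le r\le d-1$ by connectedness. Summing over their indices merges two copies of $f$ into a tensor of $\ell^2$ norm $\|M_{d-r}\|_4^2\le R_4^{1/2}$. Restricting this tensor to a diagonal does not increase its norm.

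Every remaining index occurs in at least two of the $n-1$ tensors now present. Applying the Cauchy--Schwarz inequality to one index at a time bounds $|D_\sigma(f)|$ by the product of their $\ell^2$ norms, hence by $R_4^{1/2}$. Now use \eqref{diagram}.
\end{proof}

\section{Proofs}

\subsection{From signs of cumulants to moment theorems}

Both propositions of this subsection hold in both settings.

\begin{prop}\label{lower}
Let $n\ge2$ be even. Suppose that $X$ is not positive at any even order $k$ with $4\le k\le n$. Then some $F\in\Q_d(X)$ of unit variance satisfies
\[
\kappa_3(F)=\dots=\kappa_{n+1}(F)=0,\qquad\kappa_{n+2}(F)>0.
\]
In particular, $\mm_d(X)\ge n+2$.
\end{prop}

\begin{proof}
Let $\mathscr C$ consist of the sums in $\Q_d(X)$ whose odd cumulants all vanish. If $F'$ is an independent copy of $F$, then $F-F'\in\mathscr C$, and its even cumulants are twice those of $F$. So on $\mathscr C$ the cumulant $\kappa_k$ takes negative values for every even $k\in[4,n]$. By \eqref{positive} and Lemma \ref{transfer}, it takes positive values for every even $k\ge4$.

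For even $q$, put $v_q=(\kappa_4,\kappa_6,\dots,\kappa_q)$. We show by induction on $q\le n$ that $v_q$ maps $\mathscr C$ onto $\mathbb R^{q/2-1}$. There is nothing to prove for $q=2$.

Assume this for $q$, and let $G\in\mathscr C$ satisfy $\kappa_{q+2}(G)\ne0$. For each even $k\in[4,q]$, choose $G_k\in\mathscr C$ with $\kappa_k(G_k)=-\kappa_k(G)$ and with all other coordinates of $v_q(G_k)$ equal to zero. Replace $G_k$ by a sum of $L$ independent copies of $L^{-1/k}G_k$. This preserves $v_q(G_k)$, and multiplies $\kappa_{q+2}(G_k)$ by $L^{1-(q+2)/k}$, which tends to zero. For large $L$, the independent sum $\widetilde G=G+\sum_kG_k$ therefore satisfies
\begin{equation}\label{cancel}
v_q(\widetilde G)=0,\qquad\kappa_{q+2}(\widetilde G)\,\kappa_{q+2}(G)>0.
\end{equation}

If $q<n$, both signs of $\kappa_{q+2}(G)$ are available. Rescaling $\widetilde G$ then gives any value of $\kappa_{q+2}$ with $v_q=0$, which completes the induction. For $q=n$, apply \eqref{cancel} with $\kappa_{n+2}(G)>0$ and normalize $\widetilde G$ to obtain $F$.

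The constant sequence $F$ has the first $n+1$ moments of $N$ and does not converge in law to $N$.
\end{proof}

\begin{prop}\label{upper}
If $n\ge4$ is even and $m_n(X)>\tau_n(X)$, then $\mm_d(X)\le n$ and $X$ is universal.
\end{prop}

\begin{proof}
There is an $X'$, positive at order $n$, with the same lower moments as $X$ and a smaller $n$th moment. By Lemma \ref{top}, $\kappa_n(Q_X(f))\ge\delta S_n(f)$ for some fixed $\delta>0$.

Let $F_j=Q_X(f_j)$ have unit variance, and suppose that its first $n$ moments converge to those of $N$. Then $\kappa_n(F_j)\to0$, so $S_n(f_j)\to0$.

In the classical setting this gives $\max_i\Inf_i\to0$. De Jong's theorem \cite{dJ}, \cite[Theorem 1.9]{NPR} states that this condition and $\E[F_j^4]\to3$ imply $F_j\to N$. When $\max_i\Inf_i\to0$, the invariance principle \cite{MOO}, \cite[Theorem 4.1]{NPR} states that $Q_X(f_j)$ and $Q_N(f_j)$ have the same limits in law. Hence $Q_N(f_j)\to N$ too.

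In the free setting, H\"older's inequality and $S_2=d$ give $S_4(f_j)\to0$. Since $\kappa_4(F_j)\to0$, Proposition \ref{freeest}(a) yields $R_4(f_j)\to0$. By Proposition \ref{freeest}(b), both $F_j$ and $Q_N(f_j)$ converge to $N$.

For universality it remains to note that $F_j\to N$ implies convergence of all moments. This holds by definition in the free setting. In the classical one it holds because homogeneous sums of fixed degree and unit variance are bounded in every $L^p$ \cite[Lemma 4.2]{NPR}.
\end{proof}

\subsection{Proof of Theorem \ref{classical}}

Let $\mathcal E=\{4,6\}$ if $d\ge5$, and $\mathcal E=\{4,6,8\}$ if $d\in\{3,4\}$.

Suppose that some $n\in\mathcal E$ satisfies $m_n(X)>\tau_n(X)$, and take the least such $n$. Proposition \ref{upper} gives $\mm_d(X)\le n$ and universality. At every even order from $4$ to $n-2$, $X$ is not positive. So Proposition \ref{lower} gives $\mm_d(X)\ge n$.

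If there is no such $n$, then $X$ is not positive at any order in $\mathcal E$. By Theorem \ref{nosign}, it is not positive at any higher even order either. Proposition \ref{lower} then applies for every even $n$. \qed

\subsection{Proof of Theorem \ref{free}, parts (i), (ii) and (iv)}

If $m_4(X)>1+1/d$, Proposition \ref{freeest}(a) gives $\kappa_4(Q_X(f))\ge c\,R_4(f)$ for some $c>0$. Thus $\kappa_4(Q_X(f_j))\to0$ forces $R_4(f_j)\to0$. By Proposition \ref{freeest}(b), the CLT then holds for every law of the entries. This proves universality and $\mm_d(X)\le4$, and Proposition \ref{lower} with $n=2$ gives equality. Since $\kappa_4(Q_N(f))=R_4(f)$, the same argument proves (iv).

For $F=X_1\cdots X_d+X_d\cdots X_1$ one has $R_4=2(d-1)$ and $S_4=2d$. Hence
\[
\kappa_4(F)=2d\big(m_4(X)-1-1/d\big).
\]
If $m_4(X)<1+1/d$, then $X$ is not positive at order four, and $\mm_d(X)\ge6$ by Proposition \ref{lower}. Part (ii) now follows from Propositions \ref{lower} and \ref{upper} and Theorem \ref{nosign}, as in the classical case. \qed

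\section{On the values that occur}

\subsection{Infinitely many moments}\label{infinite}

Let $X_1',\dots,X_k'$ be further independent copies of $X$, with average $\bar X'$. Put
\[
w=X_1\cdots X_{d-2},\qquad B=\sum_{i=1}^k(X_i'-\bar X')N_i,\qquad V=\sum_{i=1}^k(X_i'-\bar X')^2.
\]
If $X$ is a symmetric sign, then $V=k-k\bar X'^{\,2}$. By the classical or free CLT,
\begin{equation}\label{limit}
\kappa_r(V)\longrightarrow(-1)^r\kappa_r(N^2)\qquad(k\to\infty,\ r\ge2).
\end{equation}
Here $\kappa_r(N^2)$ equals $2^{r-1}(r-1)!$ in the classical setting and $1$ in the free one.

\begin{proof}[Proof of Theorem \ref{examples}(i) and (ii)]
The variable $wB\in\mathscr A_d$ is conditionally Gaussian with variance $w^2V$. Therefore
\[
\kappa_{2r}(wB)=(2r-1)!!\,\kappa_r(w^2V).
\]

(i) Here $w^2=1$. For odd $r\ge3$, \eqref{limit} and Lemma \ref{transfer} show that $X$ is not positive at order $2r$. For even $r$, the symmetric sign $X_1\cdots X_d$ has negative cumulant of order $2r$, because the Taylor coefficients of $\log\cosh$ alternate in sign. Apply Proposition \ref{lower}.

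(ii) Fix $k$ such that $\kappa_3(V)<0$ for symmetric signs. For general $X$, the cumulant $\kappa_3(w^2V)$ is a polynomial in $\E[w^4]$, $\E[w^6]$ and $m_3,\dots,m_6$, whose coefficients do not depend on $d$. If $m_6\le1+c/d$, then
\[
1\le m_4\le m_6,\qquad1\le\E[w^4]\le\E[w^6]\le e^c,
\]
\[
|m_3|\le\sqrt{m_4-1},\qquad|m_5-m_3|\le\sqrt{m_6(m_4-1)}.
\]
So for a small absolute constant $c$ we still have $\kappa_3(w^2V)<0$. We also have $\kappa_4(X_1\cdots X_d)\le e^c-3<0$. Thus $X$ is positive at neither order four nor order six. Theorem \ref{nosign} and Proposition \ref{lower} conclude the proof.
\end{proof}

Now let $X$ be a symmetric sign in the free setting, and let $d\ge5$. Then $w$ is a Haar unitary that is $*$-free from $B$, so $wB$ is $R$-diagonal \cite[Corollary 15.9]{NS}. If $(\alpha_r)$ is its determining sequence, then by \cite[Proposition 15.6]{NS}
\[
\kappa_{2r}(wB+B^*w^*)=2\alpha_r,\qquad\kappa_r(B^*B)=\sum_{\pi\in NC(r)}\prod_{b\in\pi}\alpha_{|b|}.
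\]
Pairing the semicircular letters gives
\[
\E[(B^*B)^r]=\sum_{\pi\in NC(r)}\prod_{b\in\pi}\E[V^{|b|}].
\]
Hence $\kappa_r(B^*B)=\E[V^r]$, and so $\alpha_r=\kappa_r(V)$. By \eqref{limit} and Lemma \ref{transfer}, $X$ is not positive at order six. It is not positive at order four either, since $m_4(X)=1$. Theorem \ref{nosign} and Proposition \ref{lower} give $\mm_d(X)=\infty$.

\subsection{The hierarchy for classical quadratic forms}

The bound on graph sums below is in the spirit of \cite{MS}.

\begin{proof}[Proof of Theorem \ref{examples}(iii)]
Choose a symmetric bounded $X^0$ of unit variance and infinite support, close enough to a symmetric sign that it is not positive at the orders $4,6,\dots,n-2$. This is possible by Section \ref{infinite}, because only finitely many strict inequalities between polynomials in the moments are required.

The Hankel matrix $(m_{i+j}(X^0))_{0\le i,j\le n/2}$ is positive definite, and remains so when its last entry is increased. Hence for every $\delta>0$ there is a symmetric, finitely supported $X^\delta$ with the same first $n-1$ moments as $X^0$ and with $m_n(X^\delta)=m_n(X^0)+\delta$.

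Let $f=A/2$, where $A$ is a symmetric matrix with zero diagonal. Write $S=S_n(f)=\sum_i|Ae_i|^n$. In \eqref{diagram} for $X^0$, the pairings contribute $\frac12(n-1)!\,\|A\|_n^n$. Every other nonzero term corresponds to a connected loopless multigraph with $n$ edges, even degrees, and some vertex of degree at least four.

Follow an Euler circuit of this graph and keep track of two visits to that vertex. Enforce each of the other coincidences of indices by inserting an independent diagonal matrix of random signs at the two positions concerned. This gives
\[
2^nD_\sigma(f)=\E\sum_i(B_1)_{ii}(B_2)_{ii},
\]
where $B_1$ and $B_2$ are products of sign matrices with $p$ and $n-p$ copies of $A$ respectively, and $2\le p\le n/2$. We have $|(B_1)_{ii}|\le|Ae_i|\,|B'e_i|$, where $B'$ is a product containing $p-1$ copies of $A$. Apply H\"older's inequality with exponents $n$, $n/(p-1)$ and $n/(n-p)$. Together with \eqref{pinch}, and the fact that a Schatten norm dominates the corresponding norm of the diagonal, it yields
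\[
2^n|D_\sigma(f)|\le S^{1/n}\|A\|_n^{n-1}.
\]

By Young's inequality, $\kappa_n(Q_{X^0}(f))\ge-CS$ for a constant $C>0$ that does not depend on $f$. By Lemma \ref{top}, $X^C$ is positive at order $n$. For $\delta>C$, Propositions \ref{upper} and \ref{lower} give $\mm_2(X^\delta)=n$.
\end{proof}

\subsection{A Sixth Moment Theorem in the free case}

\begin{prop}\label{six}
In the free setting, let $X$ be symmetric, and write $R=R_6(f)$ and $S=S_6(f)$. There is a constant $C$, depending only on $d$ and $m_4(X)$, such that
\[
\kappa_6(Q_X(f))\ge R+\kappa_6(X)S-C\big(S^{1/3}R^{2/3}+S^{1/2}R^{1/2}\big).
\]
For $X=N$ one can take $C=0$.
\end{prop}

\begin{proof}
Only diagrams with blocks of even size contribute. Read the indices of the intervals modulo $6$. Call $I_i$ \emph{covered} if some block meets $I_{i-1}$ and $I_{i+1}$ but not $I_i$.

\underline{Step 1: covered intervals come in opposite pairs.} Suppose $I_2$ is covered. Let $J=I_1\cup I_2\cup I_3$, and let $\ell$ be the number of blocks that meet both $J$ and $J^c$. The $d$ blocks meeting $I_2$ lie in $J$, so they are pairs. Fewer than $2d$ blocks meet $I_1\cup I_3$, and these include the $d$ pairs just found. Hence $\ell<d$.

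Suppose that $I_5$ is not covered, and let $t$ blocks meet both $I_4$ and $I_6$. These blocks also meet $I_5$, so by parity they meet $J$. Of the $2d-t$ blocks meeting $I_4\cup I_6$, at most $d-t$ then lie in $J^c$. This gives $\ell\ge d$, a contradiction. So $I_5$ is covered.

No other interval is covered, because the blocks meeting $I_2$ stay in $J$ and those meeting $I_5$ stay in $J^c$. The diagrams with a covered interval thus fall into three disjoint classes, which are rotations of each other.

\underline{Step 2: the class in which $I_2$ and $I_5$ are covered.} Contract $f\otimes f\otimes f$ by pairing all of $I_2$ with its neighbours and placing $c$ pairs between $I_1$ and $I_3$. This leaves $d-2c$ free indices. Let $g_{c,x}$ be the resulting tensor when $x$ of them belong to $I_1$, and let $g_c=\sum_xg_{c,x}$. For $1\le x<d-2c$, let $g'_{c,x}$ be the restriction of $g_{c,x}$ to $\{i_x=i_{x+1}\}$.

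The blocks joining $J$ to $J^c$ are pairs, with the possible exception of one block of size four. That block contains the last free index of $I_1$ and the first free index of $I_3$, and likewise on the other side. By mirror symmetry, the class contributes
\[
\sum_{1\le c<d/2}\|g_c\|^2+\kappa_4(X)\sum_{0\le c<d/2}\ \sum_x\|g'_{c,x}\|^2 .
\]
Since $f$ vanishes on diagonals, the $g'_{c,x}$ are restrictions of $g_c$ with disjoint supports. As $\kappa_4(X)\ge-1$, each $c\ge1$ contributes a nonnegative amount.

For $c=0$ we have $g_{0,x}=MM^\top M$ with $M=M_x$. Let $\Pi_k$ project on the rows with $i_x=k$, and $\Pi'_k$ on the columns with $i_{x+1}=k$. H\"older's inequality and \eqref{pinch} give
\[
\|g'_{0,x}\|^2=\sum_k\|\Pi_kMM^\top M\Pi_k'\|_2^2\le\sum_k\|\Pi_kM\|_6^2\,\|M^\top M\Pi'_k\|_3^2\le S^{1/3}R^{2/3}.
\]

\underline{Step 3: diagrams with no covered interval.} Those with a block of size six contribute $\kappa_6(X)S$. Those made only of pairs between neighbours contribute $R$.

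Every other such diagram contains a pair between opposite intervals, or a block meeting exactly four consecutive intervals. In either case the extreme intervals of the block are opposite. Since blocks do not cross, the extreme intervals are the same for all such blocks, say $I_1$ and $I_4$.

Summing out $I_2$ and $I_3$ produces an operator $K$ acting on the last $a$ arguments of $f$, for some $a$ with $1\le a\le d-1$. It equals $\rho=M_{d-a}^\top M_{d-a}$ if no block of size four passes through $I_2$ and $I_3$. Otherwise it is the pinching of $\rho$ with respect to the first of these $a$ arguments. In the same way, $I_5$ and $I_6$ produce an operator $K'$ acting on a disjoint group of initial arguments. These operators are positive and commute, so
\[
0\le D_\sigma(f)=\langle Kf,K'f\rangle\le\|Kf\|\,\|K'f\|.
\]
Moreover $\|Kf\|^2=\tr(K^2\rho)=\tr K^3$. This is at most $R$, and is also at most $S$ when $K$ is pinched. The same holds for $K'$.

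Thus the pairings among these diagrams contribute nonnegative amounts, and the others satisfy $D_\sigma(f)\le S^{1/2}R^{1/2}$. Adding up Steps 2 and 3 proves the inequality. For $X=N$, only the nonnegative terms remain.
\end{proof}

In particular, the free analogue of \cite[Conjecture 2]{AMMP} holds for semicircular homogeneous sums.

\begin{proof}[Proof of Theorem \ref{free}(iii)]
The value $4$ is attained by $N$. The value $\infty$ is attained by a symmetric sign, as shown in Section \ref{infinite}.

Fix $\mu\in(1,1+1/d)$. There are symmetric bounded laws with unit variance, fourth moment $\mu$ and arbitrarily large sixth moment. By Proposition \ref{six} and Young's inequality, such a law is positive at order six once its sixth moment is large enough. Their common threshold $\tau_6$ is therefore finite. Part (ii) gives $\mm_d(X)=6$ for those with $m_6(X)>\tau_6$.
\end{proof}

\subsection{What is left undecided}\label{open}

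We do not compute the classical thresholds or treat the critical cases $m_n(X)=\tau_n(X)$. We also leave open the sign of the eighth cumulant in degrees three and four.

Finally, we do not show that case (ii) of Theorem \ref{classical} occurs. By Lemma \ref{transfer}, it can occur in degree $d$ only if the sixth cumulant is nonnegative on the $d$th Wiener chaos. In any degree $d\ge5$ where this fails, the classical trichotomy reduces to a dichotomy between four moments and infinitely many.

\end{document}
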